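# Stability of large quasi-periodic traveling waves on the β-plane: a proof by two contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feola, Franzoi and Montalto proved that perturbations of size $\delta$ of the large quasi-periodic traveling waves of the forced $\beta$-plane equation stay below $2\delta$ in $H^s$, $s>2$, for a time $c_s/\delta$ independent of the amplitude. We give a short proof of this theorem at full strength. The two KAM iterations and the normal form of the original argument are replaced by one contraction lemma, used twice. All the small-divisor analysis is proved here, from elementary estimates on absolutely convergent Fourier series.

## 1. Introduction

### 1.1. The theorem

Consider on $\mathbb T^2$ the equation
$$
\partial_t v+\mathfrak B(v)\cdot\nabla v-\beta\,\partial_1(-\Delta)^{-1}v=\lambda^\alpha f(\lambda\omega t,x),\tag{1}
$$
where $\mathfrak B=\nabla^\perp(-\Delta)^{-1}$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Here $\beta\neq0$, $1<\alpha<2$, $\lambda\gg1$ and $\omega\in\Omega=\{\omega\in\mathbb R^\nu:1\le|\omega|\le2\}$.

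Fix an integer $\nu\times2$ matrix $J$, whose rows are the wave vectors. A *traveling wave* is a function $g(\varphi-Jx)$ on $\mathbb T^\nu\times\mathbb T^2$. We identify it with its *profile* $g(\theta)$ on $\mathbb T^\nu$. The force $f\ne0$ is a smooth even traveling wave with zero $x$-mean. On $\mathbb T^2$ we use the norms
$$\|w\|_s^2=\sum_j\Lambda_j^{2s}|\hat w_j|^2,\qquad \Lambda_j=\max(1,|j|).$$
We write $\Lambda$ for the Fourier multiplier $\Lambda_j$, and $H^s_0$ for the zero-mean subspace of $H^s$.

The waves in question were constructed by Bianchini, Franzoi, Montalto and Terracina [4]. We state their properties as recorded in [6, Theorem 1.2 and the beginning of §3]. Let $\nu\ge2$ and $\operatorname{rank}J=2$. For $m\ge\bar s(\nu,\alpha)$ and large $\lambda$ there are Borel sets $\Omega_\lambda\subset\Omega$, with $|\Omega\setminus\Omega_\lambda|\to0$ as $\lambda\to\infty$, and real odd traveling waves $v_\lambda(\cdot\,;\omega)$, $\omega\in\Omega_\lambda$, with zero $x$-mean, such that $v_\lambda(\lambda\omega t,x;\omega)$ solves (1) and
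$$
\|v_\lambda(\cdot\,;\omega)\|_{H^m}\le C\lambda^{\alpha-1+c},\qquad
\|v_\lambda(\cdot\,;\omega)-v_\lambda(\cdot\,;\omega')\|_{H^{m-1}}\le C\lambda^{\alpha-1+2c}|\omega-\omega'|.\tag{2}
$$
Here $0<c<(2-\alpha)/3$. The stability proof in [6] starts from these same bounds.

**Theorem 1** ([6, Theorem 1.3]). *Let $s>2$ and $m=s+\bar\mu$, where $\bar\mu=\max(\bar s,26\nu+11)$. There is $c_s>0$, depending only on $s$, and for all large $\lambda$ there are Borel sets $\mathcal O_\lambda\subset\Omega_\lambda$, with $|\Omega\setminus\mathcal O_\lambda|\to0$, such that the following holds. If $\omega\in\mathcal O_\lambda$, $\delta>0$, $v_0\in H_0^s$ and $\|v_0-v_\lambda(0,\cdot)\|_s\le\delta$, then (1) has a unique solution*
$$v\in C^0([0,c_s/\delta];H_0^s)\cap C^1([0,c_s/\delta];H_0^{s-1})$$
*with $v(0)=v_0$, and*
$$\|v(t)-v_\lambda(\lambda\omega t,\cdot)\|_s\le2\delta\qquad(0\le t\le c_s/\delta).$$

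The proof applies to every family of odd zero-mean waves satisfying (2), for any $\nu\ge1$ and any $J$. Section 6 shows that the conclusion also covers every zero-mean traveling wave solution satisfying just the size bound in (2).

### 1.2. The previous proof, and what is new

To our knowledge, the only previous proof is that of Feola, Franzoi and Montalto [6]. It has five stages:

1. The transport term is straightened by a KAM iteration, imported from [4] and following [3, 7].
2. The nonlocal terms are conjugated by the resulting diffeomorphism, again by a result of [4].
3. A normal form makes the remainder small and highly smoothing. Its number of steps is unbounded as $\alpha\to2$.
4. A second KAM iteration diagonalizes the linearized equation, with nested Cantor sets and a Lipschitz extension of the eigenvalues at each step.
5. The transformed nonlinearity is analyzed, and an energy estimate concludes.

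We keep the plan of straightening, diagonalizing and estimating the energy. The new contribution is a shorter and more elementary way to carry it out.

- **One contraction lemma replaces both KAM iterations.** Lemma 4 applies equally to functions and to operator-valued series, and it allows divisors that depend on the unknown. Nonresonance is imposed only on $\omega$ and on the final eigenvalues.
- **Stage 3 disappears.** After rescaling, the perturbation is already small. Our divisor bounds are uniform in the spatial frequency, so no extra smoothing is needed.
- **Stage 2 becomes a Neumann series.** We change variables in the nonlinear equation. The change preserves area, so the nonlinearity remains a Poisson bracket.

The idea of replacing a KAM scheme by a paralinearized fixed point equation is due to Alazard and Shao [1, 2], who use Bony's calculus [5]. From them we also take the recovery of the original equation by absorbing the error, and the extension of inverse divisors to resonant parameters. Their reducibility theorems concern vector fields and finite matrices. We use a paraproduct with a sharp cutoff, for which the required calculus reduces to the triangle inequality and the chain rule.

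Inverting a conjugated Laplacian perturbatively is also done in [3, 8]. Using eigenvalue asymptotics to leave finitely many nonresonance conditions per time frequency is standard; see [10].

Apart from the existence of the waves with (2), we use only textbook analysis. This includes the local theory of Euler-type equations, also used in [6]: for $s>2$, equation (3) below has a unique maximal solution in $C^0H_0^s\cap C^1H_0^{s-1}$, which continues as long as its $H^s$ norm stays bounded (see [9] and [11, Chapter 17]).

### 1.3. Rescaling

For a Fourier series $A=\sum_{\ell\in\mathbb Z^\nu}A_\ell e^{\mathrm i\ell\cdot\theta}$, put
$$|A|_n=\sum_\ell\langle\ell\rangle^n\|A_\ell\|,\qquad \langle\ell\rangle=1+|\ell|,$$
and let $W^n$ be the corresponding Banach space. The coefficients may be numbers, vectors, matrices or bounded operators. We have $|AB|_n\le|A|_n|B|_n$. For functions, Cauchy–Schwarz gives $|A|_n\le C\|A\|_{H^{n+\nu}}$. Fix
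$$\sigma=6\nu+1,\qquad r=\lceil s\rceil+2\sigma+2,\qquad S=r+2\sigma+\nu+3=\lceil s\rceil+25\nu+9 .$$

Substitute $v(t)=v_\lambda(\lambda\omega t)+\lambda w(\lambda t)$ in (1). Set $g=v_\lambda/\lambda$, $\kappa=\beta/\lambda$, $b=\mathfrak B(g)$ and $\{\psi,h\}=\partial_1\psi\,\partial_2h-\partial_2\psi\,\partial_1h$. Then
$$
\partial_tw+b\cdot\nabla w=\{(-\Delta)^{-1}w,\ g+\kappa x_2+w\},\tag{3}
$$
where $b$ and $g$ are evaluated at $\omega t-Jx$.

**Theorem 2.** *Let $s>2$, and let $\gamma>0$ be small in terms of $s$ and $J$. Let $|\kappa|\le\gamma^3$. For $\omega$ in a Borel set $\Omega_0\subset\Omega$, let $g=g(\cdot\,;\omega)$ be a real odd traveling wave with zero $x$-mean. Suppose that $\omega\mapsto g$ is bounded by $\gamma^3$ and is $\gamma^3$-Lipschitz in $W^S$.*

*Then there is a Borel set $\mathcal O\subset\Omega_0$, with $|\Omega_0\setminus\mathcal O|\le C(s,J)\gamma$, such that for $\omega\in\mathcal O$ and $\delta>0$, every real solution of (3) with $w(0)\in H_0^s$ and $\|w(0)\|_s\le\delta$ exists and satisfies $\|w(t)\|_s\le2\delta$ on $[0,c_s/\delta]$.*

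This implies Theorem 1. Since $S+\nu\le m-1$, the bounds (2) give the hypotheses with $\Omega_0=\Omega_\lambda$ and $\gamma^3=C'\lambda^{\alpha-2+2c}\to0$. The rescaled datum has size at most $\delta/\lambda$, and the rescaled time $c_s\lambda/\delta$ is the original time $c_s/\delta$.

**Conventions.** From now on, the constants in $\lesssim$ depend only on $s$ and $J$, and $\gamma$ is small. A quantity depending on parameters is $O_n(\eta)$ if it is **bounded and Lipschitz** in those parameters, with values in $W^n$, and both constants are $\lesssim\eta$. Multilinear estimates and Neumann series carry over directly to this notation.

## 2. A contraction lemma for small divisors

Define the paraproduct
$$(T_AB)_\ell=\sum_{\substack{\ell_1+\ell_2=\ell\\ |\ell_1|\le|\ell|/2}}A_{\ell_1}B_{\ell_2}.$$
Then $T_1B=B$, and $T_AB$ is constant when $B$ is constant. Like the ordinary product, $T$ respects reality and parity, and it obeys the Leibniz rule.

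**Lemma 3.** *For fixed $n,n'\ge0$,*
$$|T_AB|_n\lesssim|A|_0|B|_n,\qquad |AB-T_AB|_n\lesssim|A|_n|B|_0,\tag{4}$$
$$|T_AT_BC-T_{AB}C|_{n+n'}\lesssim|A|_{n'}|B|_{n'}|C|_n.\tag{5}$$
*For scalar series,*
$$|AB-T_AB-T_BA|_{n+n'}\lesssim|A|_{n'}|B|_n.\tag{6}$$

*Proof.* The terms of $(T_AB)_\ell$ have $|\ell|\le2|\ell_2|$. The other terms of $(AB)_\ell$ have $|\ell|\le2|\ell_1|$. This gives (4).

In (5), both expressions are sums of terms $A_{\ell_1}B_{\ell_2}C_{\ell_3}$ with $\ell=\ell_1+\ell_2+\ell_3$ and $|\ell|\le4|\ell_3|$. The terms with $|\ell_1|+|\ell_2|\le|\ell|/2$ occur in both and cancel. For the others, $\langle\ell\rangle\le2\langle\ell_1\rangle\langle\ell_2\rangle$.

In (6), a term with $|\ell_1|<|\ell|/2$ or $|\ell_2|<|\ell|/2$ occurs in exactly one of the two paraproducts, so it cancels. The others have $|\ell|\le2\min(|\ell_1|,|\ell_2|)$. ∎

We want to solve equations $\mathcal Du=F(u)$ in which the inverse $\mathcal G$ of $\mathcal D$ loses $\sigma$ derivatives. Think of $P$ as $F'(u)$ and of $V$ as an integrating factor, so that $\mathcal DV+VP=0$. A solution then satisfies $\mathcal DT_Vu=T_VF-T_{VP}u$, and the right side is $\sigma$ derivatives smoother than $u$.

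**Lemma 4.** *Fix $n\ge\sigma$ and a closed real subspace $\mathcal X\subset\{u\in W^n:u_0=0\}$. For $\omega$ in a subset of $\Omega$ and $u$ in a fixed ball about $0$ in $\mathcal X$, let series $V(u)$, $P(\omega,u)$, $F(\omega,u)$ satisfy*
$$V=O_\sigma(1),\qquad V(0)=1,\qquad P=O_\sigma(\gamma^3),\qquad F-T_Pu=O_{n+\sigma}(\gamma^3).\tag{7}$$
*Let the linear maps $\mathcal G(\omega,u):W^{n+\sigma}\to W^n$ be bounded and Lipschitz in $(\omega,u)$ in operator norm, with constants $\lesssim\gamma^{-2}$. Assume that*
$$\Phi(u)=T_{1-V}u+\mathcal G\,(T_VF-T_{VP}u)$$
*takes values in $\mathcal X$.*

*(a) The map $\Phi$ has a fixed point $u(\omega)=O_n(\gamma)$.*

*(b) Fix $\omega$ and evaluate everything at $u(\omega)$. Let $\mathcal D$ be a linear operator that loses at most one derivative and satisfies*
$$(\mathcal DA)_0=0,\qquad \mathcal DT_AB=T_{\mathcal DA}B+T_A\mathcal DB,\qquad\mathcal{DG}A=A-A_0 .$$
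*Then the error $E=\mathcal Du-F+F_0$ satisfies $|E|_1\lesssim\gamma\,|\mathcal DV+VP|_0$.*

*Proof.* (a) By (4), (5) and (7),
$$T_VF-T_{VP}u=T_V(F-T_Pu)+(T_VT_P-T_{VP})u=O_{n+\sigma}(\gamma^3).$$
So the second term of $\Phi$ is $O_n(\gamma)$. The first term is independent of $\omega$ and vanishes at $u=0$. By (4), its Lipschitz constant on the ball of radius $\varrho$ is $\lesssim\varrho$.

Fix $\varrho$ small. For small $\gamma$, the map $\Phi$ is then a $\frac12$-contraction of that ball into itself. Both $|\Phi(0)|_n$ and the Lipschitz constant of $\Phi$ in $\omega$ are $\lesssim\gamma$. Hence the fixed point is $O_n(\gamma)$.

(b) The fixed point equation reads $T_Vu=\mathcal G(T_VF-T_{VP}u)$. Applying $\mathcal D$ shows that $T_VE+T_{\mathcal DV+VP}u$ is constant. Since $E_0=0$, this gives
$$|E|_1\le|T_{1-V}E|_1+|T_{\mathcal DV+VP}u|_1\lesssim\gamma|E|_1+\gamma|\mathcal DV+VP|_0 .$$
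As $|E|_1$ is finite, the first term on the right can be absorbed. ∎

## 3. Lagrangian coordinates

Put $D=\omega\cdot\partial_\theta$ and $\ell^*=-J^\top\ell\in\mathbb Z^2$. The spatial gradient $\nabla=(\partial_1,\partial_2)$ acts on profiles as the multiplier $\mathrm i\ell^*$. For a scalar profile $h$ and a profile $k=(k_1,k_2)$ with values in $\mathbb R^2$, define
$$h^k(\theta)=h(\theta-Jk(\theta)),\qquad R(h)=h^k-\sum_{i=1}^2T_{(\partial_ih)^k}\,k_i .$$
Thus $h^k$ is the traveling wave $h$ composed with the map $y\mapsto y+k(\varphi-Jy)$.

**Lemma 5.** *As functions of $k$ in the unit ball of $W^r$,*
$$h^k=O_\sigma(|h|_{\sigma+\nu+1}),\qquad R(h)=O_{r+\sigma}(|h|_S).$$
*Consequently $h^k=O_r(|h|_S)$.*

*Proof.* The chain rule gives
$$|h^k|_\sigma\lesssim\|h^k\|_{C^{\sigma+\nu}}\lesssim|h|_{\sigma+\nu}.\tag{8}$$
Let a dot denote either a partial derivative in $\theta$, or the derivative with respect to $k$ in a direction $\dot k$. In the second case $\dot h=0$. Write $h_i=\partial_ih$ and $h_{ij}=\partial_i\partial_jh$. Then $(h^k)^{\boldsymbol\cdot}=(\dot h)^k+\sum_ih_i^k\dot k_i$, which with (8) proves the first claim.

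Differentiating $R(h)$ and regrouping, we get
$$R(h)^{\boldsymbol\cdot}=R(\dot h)+\sum_iT_{\dot k_i}R(h_i)+Y,\tag{9}$$
where
$$Y=\sum_i\big(h_i^k\dot k_i-T_{h_i^k}\dot k_i-T_{\dot k_i}h_i^k\big)+\sum_{i,j}\big(T_{\dot k_i}T_{h_{ij}^k}-T_{\dot k_ih_{ij}^k}\big)k_j .$$
By (5), (6) and (8),
$$|Y|_{n+\sigma}\lesssim|h|_{\sigma+\nu+2}\,|\dot k|_n\qquad(n=r-1,\ r).\tag{10}$$

We claim that, for all $h$,
$$|R(h)|_n\lesssim|h|_{n+\sigma+\nu+2}\qquad(n=0,1,\dots,r+\sigma).\tag{11}$$
The case $n=0$ follows from (8). Suppose (11) holds for some $n<r+\sigma$. Apply (9) to the $\theta$-derivatives, for which $|\dot k|_{r-1}\le1$. By (4), (10) and the induction hypothesis, each first derivative of $R(h)$ has $W^n$ norm $\lesssim|h|_{n+\sigma+\nu+3}$. This proves (11) for $n+1$.

Now apply (9) to a derivative in $k$. By (10) and (11), $|R(h)^{\boldsymbol\cdot}|_{r+\sigma}\lesssim|h|_S|\dot k|_r$. Integrating each Fourier coefficient along a segment gives the Lipschitz bound. The last assertion follows from (4). ∎

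The expressions in Lemma 5 are linear in $h$. So if $h$ is Lipschitz in $\omega$, the corresponding estimates hold jointly in $(\omega,k)$. Let
$$\Omega_1=\{\omega\in\Omega_0:\ |\omega\cdot\ell|\ge2\gamma\langle\ell\rangle^{-\nu}\ \text{ for all }\ell\ne0\}.$$
Then $|\Omega_0\setminus\Omega_1|\lesssim\gamma\sum_\ell\langle\ell\rangle^{-\nu-1}\lesssim\gamma$.

**Proposition 6.** *For $\omega\in\Omega_1$ there is a real odd $k=O_r(\gamma)$ such that $Dk=b^k$ and $\det(1+\nabla k)=1$.*

*Proof.* The profile $b=\mathfrak B(g)$ is $O_S(\gamma^3)$, real, even and divergence free, and it has zero mean. Apply Lemma 4 to the real odd profiles $u=k\in W^r$, with
$$M=1+\nabla k,\qquad V=M^{-1},\qquad F=b^k,\qquad P=(\nabla b)^k,\qquad\mathcal D=D.$$
Here $\nabla k$ and $\nabla b$ are Jacobian matrices. Let $\mathcal G$ divide the mode $\ell\ne0$ by $\mathrm i\omega\cdot\ell$ and remove the mean. It has the required bounds because $2\nu+1\le\sigma$.

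On a small ball, (7) follows from Lemma 5 and a Neumann series. Since $V,F$ are even and $P$ is odd, $\Phi(k)$ is real and odd. We obtain a fixed point $k=O_r(\gamma)$.

The error $E=Dk-b^k+F_0$ satisfies $\nabla E=DM-PM$. Hence
$$DV+VP=-V(\nabla E)V .$$
Lemma 4(b) gives $|E|_1\lesssim\gamma|E|_1$, so $E=0$.

It follows that $DM=PM$, and so $D\det M=(\operatorname{tr}P)\det M=0$. Since $\omega$ is nonresonant, $\det M$ is constant. It is the Jacobian of $y\mapsto y+k(\varphi-Jy)$, a diffeomorphism of $\mathbb T^2$ that is $C^1$-close to the identity. The constant is therefore $1$. Composition with this map thus preserves means, so $F_0=b_0=0$. ∎

Put $K_t(y)=y+k(\omega t-Jy)$. These maps preserve area and satisfy $\partial_tK_t=b\circ K_t$. For a solution $w$ of (3), define
$$z=w\circ K_t,\qquad \phi=\big((-\Delta)^{-1}w\big)\circ K_t .$$
Both have zero mean. Area-preserving maps preserve the bracket $\{\cdot,\cdot\}$, so (3) becomes
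$$
\partial_tz=p\cdot\nabla\phi-\nabla^\perp\phi\cdot\nabla z,\qquad-\operatorname{div}(G\nabla\phi)=z,\tag{12}
$$
where
$$p=\nabla^\perp\big(g^k+\kappa(y_2+k_2)\big)=O_{r-1}(\gamma^3),\qquad G=M^{-1}M^{-\top}=1+O_{r-1}(\gamma).$$
The profiles $p$ and $G$ are real and even, so their Fourier coefficients are real.

We also have
$$\big|\,\|z\|_s-\|w\|_s\big|\lesssim\gamma\|w\|_s.\tag{13}$$
Indeed, composition with $K_t$ is an isometry of $L^2$. For $n=\lceil s\rceil$, the chain rule gives $\|\nabla^nz-(\nabla^nw)\circ K_t\|_0\lesssim\gamma\|w\|_n$, and $\|w\|_n=\|\nabla^nw\|_0$ on $H_0^n$. Hence the composition and its inverse have norm at most $1+C\gamma$ on $H_0^n$. Interpolation gives the same on $H_0^s$.

## 4. Diagonalization

Let $e_j=e^{\mathrm ij\cdot y}$. Let $\mathcal A$ be the real algebra of series $X(\varphi)=\sum_\ell X_\ell e^{\mathrm i\ell\cdot\varphi}\in W^0$ whose coefficients are operators on $L^2(\mathbb T^2)$ of the form
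$$X_\ell e_j=X_\ell(j)\,e_{j+\ell^*},\qquad X_\ell(j)\in\mathbb R .$$
Then $\|X_\ell\|=\sup_j|X_\ell(j)|$, and the mean $X_0$ is a real Fourier multiplier. Since $\Lambda_{j+\ell^*}\lesssim\langle\ell\rangle\Lambda_j$,
$$\|X(\varphi)\|_{H^{s'}\to H^{s'}}\lesssim|X|_{s'}\qquad(0\le s'\le s).\tag{14}$$
In this section all operator series belong to $\mathcal A$, and $D=\omega\cdot\partial_\varphi$.

The operators $H=-\operatorname{div}(G-1)\nabla\Lambda^{-2}$ and $Z=-\mathrm i\Lambda(p\cdot\nabla)\Lambda^{-2}$ have the real entries
$$H_\ell(j)=\frac{(j+\ell^*)\cdot(G-1)_\ell\,j}{\Lambda_j^2},\qquad Z_\ell(j)=\frac{\Lambda_{j+\ell^*}\;p_\ell\cdot j}{\Lambda_j^2}.$$
Hence $H=O_{r-2}(\gamma)$ and $Z=O_{r-2}(\gamma^3)$. The elliptic equation in (12) reads $(1+H)\Lambda^2\phi=z$. Inverting $1+H$ by a Neumann series, we obtain
$$
\partial_tz=\mathrm iA(\omega t)z-a\cdot\nabla z,\qquad a=\nabla^\perp\phi=\nabla^\perp\Lambda^{-2}(1+H)^{-1}z,\tag{15}
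$$
where $A\in\mathcal A$ is given by
$$\Lambda A=Z(1+H)^{-1}=O_{r-2}(\gamma^3).$$

**Proposition 7.** *There is a Borel set $\mathcal O\subset\Omega_1$ with $|\Omega_1\setminus\mathcal O|\lesssim\gamma$ such that, for $\omega\in\mathcal O$, there are $V\in\mathcal A$ and a bounded real Fourier multiplier $\mu$ with*
$$DV+\mathrm iVA=\mathrm i\mu V,\qquad|\Lambda(V-1)|_{s}\lesssim\gamma.\tag{16}$$

*Proof.* **The fixed point.** Take $n=\lceil s\rceil+\sigma$, so that $n+\sigma=r-2$. For $u\in\mathcal A$ with $u_0=0$ and $|u|_n\le\frac12$, put
$$U=1+u,\qquad V=U^{-1},\qquad\mu=(AU)_0,\qquad P=A-\mu,\qquad F=PU .$$
Then $F_0=0$ and $P=O_{n+\sigma}(\gamma^3)$. Since $F-T_Pu=P+(Pu-T_Pu)$, the estimate (4) gives (7).

Define
$$\mathcal DX=-\mathrm iDX+X\mu-\mu X.$$
This operator obeys the Leibniz rule for products and for $T$, because $\mu$ is independent of $\varphi$. It multiplies the entry $X_\ell(j)$ by
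$$d_\ell(j)=\omega\cdot\ell+\mu(j)-\mu(j+\ell^*).$$
Put $\rho_\ell=\gamma\langle\ell\rangle^{-3\nu}$, and let $\mathcal G$ multiply $X_\ell(j)$ by
$$\frac{d_\ell(j)}{\max\big(d_\ell(j)^2,\rho_\ell^2\big)}.$$
The function $d\mapsto d/\max(d^2,\rho^2)$ is bounded by $\rho^{-1}$ and is $\rho^{-2}$-Lipschitz. The Lipschitz constant of $d_\ell(j)$ in $(\omega,u)$ is $\lesssim\langle\ell\rangle$. As $\sigma=6\nu+1$, the map $\mathcal G$ has the bounds required in Lemma 4. Also $\Phi(u)$ lies in $\mathcal A$, and it has zero mean because $u_0=0$ and $d_0(j)=0$.

Lemma 4(a) therefore gives $u=O_n(\gamma)$ on all of $\Omega_1$. Since $\Lambda\mu=(\Lambda AU)_0=O_0(\gamma^3)$, for small $\gamma$ we have
$$|\mu(j)|\le\frac{\gamma}{2\Lambda_j},\qquad\operatorname{Lip}_\omega\mu(j)\le\frac14.\tag{17}$$

**The measure estimate.** Let
$$\mathcal O=\{\omega\in\Omega_1:\ |d_\ell(j)|\ge\rho_\ell\ \text{ for all }\ell\neq0,\ j\in\mathbb Z^2\}.$$
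This set is relatively closed in $\Omega_1$, hence Borel. Fix $\ell\ne0$. If both $\Lambda_j$ and $\Lambda_{j+\ell^*}$ are at least $\langle\ell\rangle^\nu$, then (17) gives $|d_\ell(j)|\ge\gamma\langle\ell\rangle^{-\nu}\ge\rho_\ell$ throughout $\Omega_1$.

The number of remaining $j$ is $\lesssim\langle\ell\rangle^{2\nu}$. By (17), on each line parallel to $\ell$,
$$|d_\ell(j;\omega)-d_\ell(j;\omega')|\ge\tfrac12|\ell|\,|\omega-\omega'|.$$
By Fubini's theorem, each remaining $j$ excludes a set of measure $\lesssim\rho_\ell/|\ell|$. Thus
$$|\Omega_1\setminus\mathcal O|\lesssim\gamma\sum_\ell\langle\ell\rangle^{2\nu-3\nu-1}\lesssim\gamma .$$

**The conjugacy.** For $\omega\in\mathcal O$ we have $\mathcal{DG}X=\mathcal{GD}X=X-X_0$. The error is $E=\mathcal DU-PU$, and
$$\mathcal DV+VP=-V(\mathcal DU)V+VP=-VEV .$$
Lemma 4(b) gives $|E|_1\lesssim\gamma|E|_1$, so $E=0$. Hence $\mathcal DV+VP=0$, which is the identity in (16).

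Finally, $E=0$ gives $u=\mathcal G(PU)$. Left multiplication by $\Lambda$ acts entry by entry, so it commutes with $\mathcal G$. Therefore
$$|\Lambda u|_s\le\gamma^{-1}|(\Lambda A-\Lambda\mu)U|_{s+3\nu}\lesssim\gamma^2 .$$
Since $\Lambda(V-1)=-(\Lambda u)V$, the bound in (16) follows. ∎

## 5. The energy estimate

We now prove Theorem 2. Let $\omega\in\mathcal O$, let $w$ be the maximal solution of (3), and set $\zeta=V(\omega t)z$. By (15) and (16),
$$\partial_t\zeta-\mathrm i\mu\zeta=-V(a\cdot\nabla z),\tag{18}$$
or equivalently
$$\partial_t\zeta-\mathrm i\mu\zeta+a\cdot\nabla\zeta=a\cdot\nabla\big((V-1)z\big)-(V-1)(a\cdot\nabla z).\tag{19}$$

For small $\gamma$, (13)–(16) give three facts:

- Each of $\|w\|_s$, $\|z\|_s$, $\|\zeta\|_s$ is at most $\frac54$ times any other.
- The field $a$ is real and divergence free, and $\|a\|_s\le2\|z\|_s$.
- The operator $V-1$ has norm at most $1$ from $H^{s-1}$ to $H^s$ and from $H^s$ to $H^{s+1}$.

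Below, $C_s$ depends only on $s$. Since $H^{s-1}$ and $H^s$ are algebras, the right side of (19) has $H^s$ norm at most $C_s\|w\|_s^2$.

For the left side we use the Kato–Ponce commutator estimate [9], with a truncated weight to justify differentiation in time. Let $L$ be the multiplier $L_j=\min(\Lambda_j,N)^s$. The mean value theorem gives, uniformly in $N$,
$$|L_j-L_{j'}|\,|j'|\le C_s\big(\Lambda_{j-j'}\Lambda_{j'}^s+\Lambda_{j-j'}^s\Lambda_{j'}\big).$$
Since $s>2$, we have $\sum_j\Lambda_j|\hat h_j|\le C_s\|h\|_s$. Young's convolution inequality then yields
$$\|[L,a\cdot\nabla]\zeta\|_0\le C_s\|a\|_s\|\zeta\|_s .$$
The operators $\mathrm i\mu$ and $a\cdot\nabla$ are skew-symmetric on $L^2$, and $\mu$ commutes with $L$. Therefore (19) gives $\frac d{dt}\|L\zeta\|_0^2\le C_s\|w\|_s^3$. Integrating and letting $N\to\infty$, we get
$$\|\zeta(t)\|_s^2\le\|\zeta(0)\|_s^2+C_s\int_0^t\|w(t')\|_s^3\,dt' .$$

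With this last constant, put $c_s=1/(16C_s)$. If $t\le c_s/\delta$ and $\|w\|_s\le2\delta$ on $[0,t]$, then
$$\|\zeta(t)\|_s^2\le\tfrac{25}{16}\delta^2+\tfrac12\delta^2<\tfrac94\delta^2,\qquad\text{so}\qquad\|w(t)\|_s\le\tfrac{15}8\delta .$$
By continuity and the continuation criterion, the solution exists on $[0,c_s/\delta]$ and satisfies $\|w(t)\|_s\le2\delta$ there. This proves Theorem 2, and hence Theorem 1. ∎

## 6. Complement: the choice of wave does not matter

**Proposition 8.** *Let $\omega\in\mathcal O$. If a real traveling wave $w=h(\omega t-Jx)$ with zero $x$-mean and $|h|_S\le2\gamma^3$ solves (3), then $h=0$.*

*Proof.* The function $z$ is the traveling wave with profile $h^k$. Thus $z_0=0$, and $|z|_r\lesssim\gamma^3$ by Lemma 5. Every $X\in\mathcal A$ maps traveling waves to traveling waves, with $|Xz|_n\le|X|_n|z|_n$. Hence $\zeta$ and $a$ are traveling waves, and $|a|_n\lesssim|z|_n$ for $n\le r-2$. The proof of Proposition 7 also gives $|V-1|_\sigma\lesssim\gamma$.

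Since $\operatorname{div}p=0$, every function in the range of $A(\varphi)$ has zero mean. So $\mu(0)=0$, and the left side of (18) has Fourier coefficients $\mathrm i\,d_\ell(0)\zeta_\ell$. Using the divisor bounds and (4), we obtain
$$|\zeta-\zeta_0|_1\lesssim\gamma^{-1}|a\cdot\nabla z|_{3\nu+1}\lesssim\gamma^{-1}|z|_{3\nu+2}|z|_1\lesssim\gamma^2|z|_1 .$$
Therefore $|z|_1\le|\zeta-\zeta_0|_1+|(V-1)z|_1\lesssim\gamma|z|_1$, and $z=0$. ∎

Apply this to the rescaled difference of two waves. For $\omega\in\mathcal O_\lambda$, any traveling wave solution of (1) with zero $x$-mean that satisfies the first bound in (2) coincides with $v_\lambda$. Theorem 1 therefore applies to it, with no assumption on its dependence on $\omega$.
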